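# Quantum graphs whose nodal surplus exceeds the binomial variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact quantum graph with $\beta$ independent cycles, the number of zeros of a generic eigenfunction exceeds the Sturm value by an integer between $0$ and $\beta$, the nodal surplus. For rationally independent edge lengths the surplus has a limiting distribution, which is binomial if the cycles are disjoint. Alon, Band and Berkolaiko conjectured that its variance grows linearly in $\beta$, and proposed that the binomial value $\beta/4$ is an upper bound for all graphs. We show that this bound is false. For graphs without loops, it holds when there are at most two branching vertices. With three it can fail by a term of order $\log^2\beta$, and no larger order is possible for any fixed number of them. Joining many such graphs gives planar graphs of bounded degree whose variance is at least $(\frac14+\eta)\beta$, with a fixed $\eta>0$, for every rationally independent choice of lengths. We also prove a linear upper bound for graphs whose blocks have boundedly many vertices.

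*Keywords:* quantum graphs, nodal count, flow on the torus, resonances, Cauchy distribution

## 1. Introduction

The $j$-th eigenfunction of a string has $j-1$ zeros. On a network of strings the cycles can produce additional zeros, and the statistics of this excess has become a standard test of universality in quantum chaos. We refer to [9] for the general theory of quantum graphs and to [8] for a recent survey.

Let $\Gamma$ be a finite connected metric graph with $E$ edges, $V$ vertices and first Betti number $\beta=E-V+1$. We consider the Laplacian on $\Gamma$ with Kirchhoff conditions. Parallel edges are allowed, but there are no loops and no vertices of degree two. An edge ending at a vertex of degree one is a *tail*, and a vertex of degree at least three is a *branching vertex*.

An eigenfunction is *generic* if its eigenvalue is simple and it vanishes at no vertex. If the $j$-th eigenfunction is generic, it has $j-1+\sigma_j$ zeros with $0\le\sigma_j\le\beta$ [7, 12]. We always assume that the edge lengths are rationally independent. The *nodal surplus* $\sigma_j$ then has a limiting distribution, symmetric about $\beta/2$ [1], and we denote its variance by $\operatorname{Var}\sigma$.

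For graphs with disjoint cycles the distribution is binomial [1], so that $\operatorname{Var}\sigma=\beta/4$. Following a suggestion made in [12], Alon, Band and Berkolaiko [2, Conjecture 3.1] predicted a Gaussian limit as $\beta\to\infty$, together with the estimate $\beta/C\le\operatorname{Var}\sigma\le C\beta$. Our subject is the variance. Every graph they tested numerically had variance between $\beta/10$ and $\beta/5$, which led them to propose [2, Sec. 3.4] that
$$
\operatorname{Var}\sigma\le\frac{\beta}{4}\qquad\text{for all graphs.}\tag{1.1}
$$
Informally, interactions between cycles could only suppress the fluctuations. We call a metric graph *super-binomial* if it violates (1.1).

Our first two results limit where such graphs can be found and how large the violation can be.

**Theorem 1.1.** (i) *A graph with at most two branching vertices satisfies (1.1).*

(ii) *A graph with at most $m$ branching vertices satisfies $|\operatorname{Var}\sigma-\beta/4|\le C_m\log^2(\beta+2)$, where $C_m$ depends only on $m$.*

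A *block* of a graph is a bridge or a maximal 2-connected subgraph. Parallel edges belong to the same block.

**Theorem 1.2.** *If every block of $\Gamma$ has at most $m$ vertices, then $\operatorname{Var}\sigma\le 2m^3\beta$.*

The main result is that (1.1) fails as soon as Theorem 1.1(i) allows it to, and that it fails at the leading order in $\beta$.

**Theorem 1.3.** (i) *There are a constant $c>0$ and metric graphs with three branching vertices and arbitrarily large $\beta$ such that $\operatorname{Var}\sigma\ge\beta/4+c\log^2\beta$.*

(ii) *There are a constant $\eta>0$ and a sequence of planar graphs of bounded degree, with $\beta\to\infty$, such that*
$$
\operatorname{Var}\sigma\ge\Big(\frac14+\eta\Big)\beta
$$
*for every rationally independent choice of the edge lengths.*

Our argument shares its starting point with the work of Exner and Turek [11] on spectral gaps of periodic graphs. They read high-energy behaviour from the linear flow on the torus of edge phases, a device going back to [6, 5]. They then choose the coupling so that the answer is decided by exceptional passages of the flow near the resonances of the edges. Such passages also matter for the nodal count. We join two vertices by edges which typically couple them only weakly. When one of these edges is nearly resonant, it correlates the numbers of zeros on two other large families of edges. In a suitable range of parameters this rare positive correlation outweighs all the negative ones.

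Two further ideas come from the nodal literature. The splitting of the surplus into local contributions was introduced in [1]. Its approximation by a sum of signs was used in [2] to verify the conjecture for stowers and mandarins, which have one or two branching vertices. For matrices, Alon, Mikulincer and Urschel [3] found that the surplus of a GOE matrix is spread over a range much wider than $\sqrt\beta$. That spread reflects the position of the eigenvalue in a finite spectrum, and their result does not apply to metric graphs.

We do not decide whether the linear estimates of [2] hold, with unspecified constants, for all graphs. Theorem 1.2 gives the upper estimate in a class containing our examples, and Theorem 1.3 shows that its constant must exceed $1/4$ already there.

## 2. Graphs with a controlled variance

This section contains the proofs of Theorems 1.1(i) and 1.2.

### 2.1. The flow on the torus

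Let $\ell$ be the vector of edge lengths and $L=\sum_e\ell_e$. To a momentum $k$ we assign the phases $\kappa=k\ell\in\mathbb T^E=(\mathbb R/2\pi\mathbb Z)^E$. When no $\sin\kappa_e$ vanishes, put $c_e=\cot\kappa_e$ and $b_e=1/\sin\kappa_e$, and define a symmetric matrix $\Lambda(\kappa)$ on $\mathbb R^V$ by
$$
\langle f,\Lambda f\rangle=\sum_{e=uv}\big[c_e(f_u^2+f_v^2)-2b_ef_uf_v\big].\tag{2.1}
$$
Then $k^2$ is an eigenvalue exactly when $\ker\Lambda\neq\{0\}$, and the kernel consists of the vertex values of the eigenfunctions.

The form $\int_\Gamma(|F'|^2-k^2|F|^2)$ is the direct sum of $k\Lambda$ and the Dirichlet forms of the individual edges. The number of eigenvalues below $k^2$ is therefore $\sum_e\lfloor k\ell_e/\pi\rfloor+n_-(\Lambda)$, where $n_\pm$ count positive and negative eigenvalues. A generic eigenfunction has $\lfloor k\ell_e/\pi\rfloor$ zeros on the edge $e=uv$ if $b_ef_uf_v>0$, and one more otherwise. With $\operatorname{sig}=n_+-n_-$ we obtain
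$$
Y:=\sigma-\frac\beta2=\frac12\operatorname{sig}\Lambda-\frac12\sum_{e=uv}\operatorname{sgn}(b_ef_uf_v).\tag{2.2}
$$

We use the following known result, see [1, Sec. 3 and App. A] and [2, Sec. 3], which builds on [6, 10]. The phases corresponding to generic eigenfunctions form a smooth hypersurface $\mathcal Z\subset\mathbb T^E$ whose unit normal $\mathbf n$ has positive components. For a graph without loops, the Barra–Gaspard measure
$$
d\mu=\frac{\pi}{(2\pi)^EL}\,(\ell\cdot\mathbf n)\,dS
$$
is a probability measure on $\mathcal Z$, and the limiting distribution of the surplus is its distribution under $\mu$. The points with some $\sin\kappa_e=0$ form a $\mu$-null set, which we discard.

**Lemma 2.1.** *Fix an edge $e$ and draw all the other phases independently and uniformly. Almost surely, exactly two values of $\kappa_e$ place $\kappa$ on $\mathcal Z$. Choose one of them by a fair coin, and let $\mathbb E_e$ denote the resulting expectation. Then*
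$$
\operatorname{Var}\sigma=\sum_e\frac{\ell_e}{L}\,\mathbb E_eY^2.\tag{2.3}
$$

*Proof.* We have $\mu=\sum_e(\ell_e/L)\mu_e$ with $d\mu_e=\pi(2\pi)^{-E}\mathbf n_e\,dS$. Projection along the $e$-th coordinate shows that $\mu_e(A)$ is half the expected number of values of $\kappa_e$ for which $\kappa\in A$.

Since $c_e^2-b_e^2=-1$, the function $\sin\kappa_e\det\Lambda$ is a trigonometric polynomial of degree at most one in $\kappa_e$. As $\mathbf n_e>0$, the points of $\mathcal Z$ are isolated zeros of it, so there are at most two. Thus every $\mu_e$ has mass at most one. Because $\mu$ has mass one, so does every $\mu_e$, and the number of points is almost surely two. Finally, $\kappa\mapsto-\kappa$ preserves $\mu$ and changes the sign of $Y$. ∎

We call $e$ the *tuned edge*. For any other edge $e'$, the shift $\kappa_{e'}\mapsto\kappa_{e'}+\pi$ fixes $c_{e'}$ and reverses $b_{e'}$. Hence $\operatorname{sgn}b_{e'}$ is a fair sign independent of $c_{e'}$.

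The untuned edges joining a given pair of vertices form a *bundle*. For a bundle $a$ of $n_a$ edges between $u$ and $v$ we write
$$
S_a=\sum_{e'\in a}\operatorname{sgn}b_{e'},\qquad X_a=S_a\operatorname{sgn}(f_uf_v).
$$
The bundle contributes $-X_a/2$ to (2.2), and
$$
\mathbb E_eX_a^2=\mathbb E_eS_a^2=n_a.\tag{2.4}
$$

### 2.2. Splitting into blocks

Let $B_0$ be the block containing the tuned edge. Every other block $B$ has a *root* $o_B$, its vertex nearest to $B_0$. The blocks rooted at the other vertices of $B$ are its *children*. The children of $B_0$ are the blocks rooted at any of its vertices. Counting generations from $B_0$ defines the *depth* of a block.

We eliminate the blocks one by one, starting from the deepest. Let $\Lambda_B$ be the matrix (2.1) formed from the edges of $B$, with a number $\omega_{B'}$ added to the diagonal entry at $o_{B'}$ for each child $B'$. We call these additions *loads*. For $B\ne B_0$, let $N_B$ be $\Lambda_B$ with the row and column of $o_B$ deleted, and let $\omega_B$ be the Schur complement of $N_B$ in $\Lambda_B$.

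The next lemma is an instance of a familiar stability property of the Cauchy law, cf. [14, 13, 4].

**Lemma 2.2.** *Let $B\ne B_0$ and fix its loads. Then $N_B$ is invertible for almost all phases of $B$, and $\omega_B$ has the centred Cauchy law whose scale $d$ is the number of edges of $B$ at $o_B$.*

*Proof.* The $2\times2$ matrix of an edge has constant real eigenvectors and the eigenvalues $\cot(\kappa/2)$ and $-\tan(\kappa/2)$. As functions of $z=e^{i\kappa}$, both extend holomorphically to the unit disc, where they have negative imaginary part. In the polydisc of the variables of $B$ we therefore have $\operatorname{Im}\Lambda_B<0$. So $N_B$ is invertible there, its determinant is not identically zero, and $\operatorname{Im}\omega_B<0$.

At the centre of the polydisc all $c_e=-i$ and all $b_e=0$, so $\omega_B=-id$. For $s>0$, the mean value property of the bounded holomorphic function $e^{-is\omega_B}$ gives $\mathbb E\,e^{-is\omega_B}=e^{-sd}$. ∎

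The signature is additive under Schur complementation. Hence (2.2) becomes $Y=\sum_BY_B$, where
$$
Y_B=\frac12\operatorname{sig}N_B-\frac12\sum_{e'=uv\in B}\operatorname{sgn}(b_{e'}f_uf_v)\tag{2.5}
$$
and $N_{B_0}:=\Lambda_{B_0}$.

For $B\neq B_0$, the restriction of $f$ to $B$ is determined up to a factor by the equations $(\Lambda_Bf)_v=0$, $v\neq o_B$. So $Y_B$ depends only on the phases and loads of $B$. Likewise, $Y_{B_0}$ depends only on the untuned phases of $B_0$, its loads and the coin.

Reversing all phases shows that $\mathbb E_eY_B=0$. For a bridge the two terms of (2.5) cancel, so $Y_B=0$.

**Proposition 2.3.** $\mathbb E_eY^2\le2\sum_B\mathbb E_eY_B^2$.

*Proof.* Fix a parity and condition on the untuned phases of all blocks whose depth has that parity. Go through the remaining blocks $B\neq B_0$ in order of decreasing depth. By Lemma 2.2, the law of $\omega_B$ given all untuned phases outside $B$ is a fixed Cauchy law. Those phases determine the numbers $\omega_{B'}$ met earlier. The numbers $\omega_B$ of the remaining blocks are thus independent of one another and of the phases on which we conditioned.

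The variables $Y_B$ of the chosen parity depend on disjoint subsets of these data, so they are independent. They are also centred. Split $Y$ into its even and odd parts and use $(x+y)^2\le2x^2+2y^2$. ∎

**Corollary 2.4.** *Theorem 1.2 holds.*

*Proof.* A block with Betti number $\beta_B\geq1$ has at most $\beta_B+m-1\le m\beta_B$ edges. It has at most $m^2/2$ bundles, even if the tuned edge is counted as a separate one. By (2.4), (2.5) and the Cauchy–Schwarz inequality,
$$
(\mathbb E_eY_B^2)^{1/2}\le\tfrac12\Big(m+\sum_a\sqrt{n_a}\Big)\le\sqrt{m^3\beta_B}.
$$
Since $\sum_B\beta_B=\beta$, the claim follows from Proposition 2.3 and (2.3). ∎

### 2.3. Two branching vertices

Let $\xi_i$ be independent fair signs, and put $S=\sum\xi_i$ and $t=\sum\xi_iw_i$ with fixed $w_i>0$. For every $\theta\ge0$,
$$
\mathbb E\big[(1-S\operatorname{sgn}t)\,\mathbf 1_{|t|>\theta}\big]\le0.\tag{2.6}
$$
Indeed, the event $\{t>\theta\}$ is increasing and has probability $p\le\frac12$. So $2\,\mathbb E[S\mathbf 1_{t>\theta}]$ is its total influence. By the Poincaré inequality on the discrete cube [15, Sec. 2.3], this is at least $4p(1-p)\ge2p$. Symmetry then gives (2.6).

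**Proposition 2.5.** *Theorem 1.1(i) holds.*

*Proof.* We may assume that there are two branching vertices $u,v$, joined by $n=\beta+1$ edges, since otherwise $\beta=0$. Let $t$ and $S$ be the sums of $b_{e'}$ and of $\operatorname{sgn}b_{e'}$ over these $n$ edges. By symmetry it suffices to tune a tail at $u$ or one of the $n$ edges.

Let $C_v$ be the diagonal entry at $v$, including the loads. In both cases $f_v/f_u=t/C_v$ and the signature in (2.5) equals $\operatorname{sgn}C_v$. Therefore
$$
4Y^2=(1-S\operatorname{sgn}t)^2 .
$$
If a tail is tuned, (2.6) with $\theta=0$ gives $4\mathbb E_eY^2\le n-1$.

Now let $e$ be one of the $n$ edges, and let $t',S'$ be the sums without $e$. If $\operatorname{sgn}b_e=\operatorname{sgn}t$, then $4Y^2=S'^2$. In the opposite case $|t'|=|b_e|+|t|$, $\operatorname{sgn}t'=\operatorname{sgn}t$, and
$$
4Y^2=S'^2+4(1-S'\operatorname{sgn}t').
$$
Write the two diagonal entries as $c_e+a_1$ and $c_e+a_2$. The tuned values of the second kind correspond to the solutions $c_e$ of
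$$
|t'|=\sqrt{1+c_e^2}+\sqrt{(c_e+a_1)(c_e+a_2)}.
$$
The right-hand side is defined on two half-lines. It is strictly monotone and unbounded on each, because the slope of the second term has modulus at least one. The number of solutions is therefore $\sum_{i=1,2}\mathbf 1_{|t'|>\theta_i}$, where $\theta_i=\sqrt{1+a_i^2}$.

The numbers $a_i$ are independent of the signs in $S'$. Applying (2.6) conditionally on them and on the magnitudes $|b_{e'}|$, we get $4\mathbb E_eY^2\le\mathbb ES'^2=n-1$. ∎

## 3. Probabilistic preliminaries

To go further we need to know how the sum of signs in a large bundle correlates with the matrix of that bundle. For a bundle of $n$ edges, the variables $\tau_i=\cot(\kappa_i/2)$ are independent standard Cauchy variables. Put
$$
w(\tau)=(\tau,-1/\tau),\qquad W_n=(P,Q)=\frac1n\sum_{i=1}^nw(\tau_i),\qquad S_n=\sum_{i=1}^n\operatorname{sgn}\tau_i .
$$
Then $S_n=\sum\operatorname{sgn}b_i$, and the bundle enters $\Lambda$ only through
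$$
\sum c_i=\frac n2(P+Q),\qquad\sum b_i=\frac n2(P-Q).\tag{3.1}
$$

Let $\rho_n$ be the law of $W_n$, and let $\nu_n$ be the signed measure $\nu_n(A)=\mathbb E[S_n\mathbf 1_{W_n\in A}]$. Let $\rho$ be the density of two independent standard Cauchy variables, and set
$$
h(x)=\frac{2x}{1+x^2},\qquad\lambda_n=\frac2\pi\log n .
$$
We write $\|\cdot\|$ for the total variation norm and identify densities with measures.

**Lemma 3.1.** *As $n\to\infty$,*
$$
\|\rho_n-\rho\|\to0,\qquad\big\|\lambda_n^{-1}\nu_n-\big(h(P)-h(Q)\big)\rho\big\|\to0 .
$$
*In particular, $\|\nu_n\|\le C\log(n+1)$ for all $n\ge1$.*

*Proof. Step 1: weak convergence.* The quantity $1-\cos(x+y)$ differs from $(1-\cos x)+(1-\cos y)$ by at most $2|xy|$. Both components of $w(\tau)$ are standard Cauchy, and their product is $-1$. Hence the characteristic function of $w(\tau)/n$ at $(x,y)$ equals $1-(|x|+|y|)/n+O(n^{-2})$. So $\rho_n\to\rho$ weakly.

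*Step 2: smoothness.* Let $x$ be the $\tau_i$ of largest modulus, and let $y=-1/\tau_l$, where $\tau_l$ has the smallest modulus. Condition on $i$, $l$ and the other $n-2$ variables. Let $a$ and $a'$ be the maxima of $|\tau|$ and $|1/\tau|$ over those other variables.

Then $x$ and $y$ are independent Cauchy variables conditioned on $|x|>a$ and $|y|>a'$. If $a,a'\ge2$, the distributional gradient of their joint density has norm at most $C(1/a+1/a')$. Their contribution to $nW_n$ is $(x-1/y,\ y-1/x)$.

On each of the four quadrants $\{\pm x>\frac32,\ \pm y>\frac32\}$, this map is the identity plus a contraction. Its Jacobian is $1-(xy)^{-2}$, whose gradient is $O(1/|x|+1/|y|)$. A change of variables shows that the conditional density of $W_n$ has gradient of norm at most $Cn(1/a+1/a')$.

The event $a<s$ means that at most one $|\tau_i|$ reaches $s$. For $s\geq1$ it has probability at most $Ce^{-cn/s}$. Hence $\mathbb P(a<2)\le Ce^{-cn}$ and $\mathbb E[(n/a)\mathbf 1_{a\ge2}]\le C$, and the same holds for $a'$.

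Thus, up to a measure of norm $O(e^{-cn})$, the law $\rho_n$ has a density whose gradient is bounded in norm. By mollification, this bound upgrades Step 1 to $\|\rho_n-\rho\|\to0$.

Next split $\tau_2,\dots,\tau_n$ into two halves and apply the same argument to each. After convolution, the law of $n^{-1}\sum_{i\ge2}w(\tau_i)$ equals $\psi_n+O(e^{-cn})$, where
$$
\|\nabla\psi_n\|+\|\nabla^2\psi_n\|\le C,\qquad\|\psi_n-\rho\|\to0 .
$$
The inequality $\|\partial g\|\le2\|g\|/\epsilon+\epsilon\|\partial^2g\|$, valid for all $\epsilon>0$, then gives $\|\nabla\psi_n-\nabla\rho\|\to0$.

*Step 3: the signs.* By exchangeability,
$$
\nu_n=n\,\mathbb E\big[\operatorname{sgn}(\tau)\,\psi_n(\,\cdot-w(\tau)/n)\big]+O(ne^{-cn}).
$$
The complement of the event $\{1/n\le|\tau|\le n\}$ has probability $O(1/n)$ and contributes $O(1)$. On the event itself we expand $\psi_n$ to first order.

The constant term vanishes by symmetry. The remainder has norm $O(n^{-1}\mathbb E[|w|^2;\,1/n\le|\tau|\le n])=O(1)$. Finally,
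$$
\mathbb E\big[\operatorname{sgn}(\tau)w(\tau);\ 1/n\le|\tau|\le n\big]=(\lambda_n,-\lambda_n)+O(1).
$$
Therefore $\nu_n=-\lambda_n(\partial_P-\partial_Q)\psi_n+O(1)$. It remains to note that $-\partial_P\rho=h(P)\rho$ and $-\partial_Q\rho=h(Q)\rho$. ∎

**Corollary 3.2.** *Theorem 1.1(ii) holds.*

*Proof.* Replace the untuned tails by loads. At most $m+1$ vertices remain, and $Y=R-\frac12\sum_aX_a$. Here $R$ consists of the signature term and the term of the tuned edge, so $|R|\le m+1$. The bundle sizes satisfy $n_a\le\beta+1$ and $\sum_an_a=\beta+O(m)$.

Both $R$ and the signs $\operatorname{sgn}(f_uf_v)$ are functions of the vectors $W$ of the bundles, the loads and the coin. Different bundles are independent. For $a\ne a'$ it follows that
$$
|\mathbb E_eX_aX_{a'}|\le\|\nu_{n_a}\|\,\|\nu_{n_{a'}}\|,\qquad|\mathbb E_eRX_a|\le(m+1)\|\nu_{n_a}\|.
$$
Expand $\mathbb E_eY^2$ and use (2.4), Lemma 3.1 and (2.3). ∎

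The second lemma says that a weak bundle acts, to leading order, through a single nearly resonant edge.

**Lemma 3.3.** *Let $P,Q$ be independent standard Cauchy variables. Let $F$ be bounded and continuous on $\mathbb R^2$, with $|F(p,p')|\le C\max(|p|,|p'|)^{3/2}$. Then, as $\delta\to0$,*
$$
\frac1\delta\,\mathbb EF(\delta P,\delta Q)\to\int_{\mathbb R}\frac{F(p,0)+F(0,p)}{\pi p^2}\,dp,
\qquad
\frac1\delta\,\mathbb E\big[(h(P)-h(Q))F(\delta P,\delta Q)\big]\to0 .
$$

*Proof.* Let $\chi$ stand for $1$ or $h$. Splitting according to whether $|Q|\le|P|$, we can write $\delta^{-1}\mathbb E[\chi(P)F(\delta P,\delta Q)]$ as
$$
\int\Big(\chi(p/\delta)\,\mathbb E\big[F(p,\delta Q);|\delta Q|\le|p|\big]+\mathbb E\big[\chi(P)F(\delta P,p);|\delta P|<|p|\big]\Big)\frac{dp}{\pi(\delta^2+p^2)}.
$$
The integrand is dominated by $C\min(|p|^{-1/2},p^{-2})$. For $\chi=1$ we obtain the first limit. For $\chi=h$ the limit is zero, because $h$ vanishes at infinity and $\mathbb Eh(P)=0$. The term with $h(Q)$ is treated in the same way. ∎

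## 4. Example: the triangle graph

Fix $\delta>0$. The graph $T=T(n,\delta)$ has three principal vertices $o,u,v$ and the following edges:

- bundle 1, consisting of $n$ edges from $o$ to $u$;
- bundle 2, consisting of $n$ edges from $o$ to $v$;
- bundle 3, consisting of $q=\lceil\delta n^2\rceil$ edges from $u$ to $v$;
- $n^2$ tails at $u$ and $n^2$ tails at $v$.

Its Betti number is $\beta_T=2n+q-2$.

Suppose that $T$ is attached at $o$ to a graph containing the tuned edge. By (2.5), its contribution to $Y$ is
$$
Y_T=\frac12\operatorname{sig}N-\frac12(X_1+X_2+X_3),\tag{4.1}
$$
where $N$ is the $2\times2$ matrix belonging to $u,v$. This variable depends only on the phases of $T$, which are independent and uniform.

### 4.1. The limit of large bundles

Let $(P_a,Q_a)$ be the vector $W$ of bundle $a$. By (3.1) and Lemma 2.2,
$$
\frac{N}{n^2}=\begin{pmatrix}C_u&-t\\-t&C_v\end{pmatrix},\qquad
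C_u=\gamma_u+c+\frac{P_1+Q_1}{2n},\qquad C_v=\gamma_v+c+\frac{P_2+Q_2}{2n},
$$
where
$$
c=\frac q{n^2}\,\frac{P_3+Q_3}2,\qquad t=\frac q{n^2}\,\frac{P_3-Q_3}2 .
$$
The normalized loads $\gamma_u,\gamma_v$ are standard Cauchy variables, independent of each other and of the bundles.

Normalize $f_o=1$, and put $s_a=(P_a-Q_a)/2$ for $a=1,2$. Also put $r=s_2/s_1$ and $D=C_uC_v-t^2$. The vector $(f_u,f_v)$ is a positive multiple of
$$
D^{-1}(C_vs_1+ts_2,\ ts_1+C_us_2).
$$
Consequently,
$$
\begin{aligned}
\operatorname{sgn}(f_uf_v)&=\operatorname{sgn}(s_1s_2)\operatorname{sgn}(C_v+tr)\operatorname{sgn}(C_u+t/r),\\
\operatorname{sgn}f_v&=\operatorname{sgn}(s_1)\operatorname{sgn}(D)\operatorname{sgn}(t+C_ur).
\end{aligned}\tag{4.2}
$$

In the *limit model*, the variables $s_1,s_2,\gamma_u,\gamma_v,P,Q$ are independent standard Cauchy variables, and
$$
c=\tfrac\delta2(P+Q),\qquad t=\tfrac\delta2(P-Q),\qquad C_u=\gamma_u+c,\qquad C_v=\gamma_v+c .
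$$
With the signs given by (4.2), we define in this model
$$
A_1(\delta)=\mathbb E\big[h(s_1)h(s_2)\operatorname{sgn}(f_uf_v)\big],\qquad
A_2(\delta)=\mathbb E\big[h(s_1)\big(h(P)-h(Q)\big)\operatorname{sgn}f_v\big].
$$

**Proposition 4.1.** *For every $\delta>0$,*
$$
\lim_{n\to\infty}\frac{\mathbb EY_T^2-\beta_T/4}{\lambda_n^2}=\frac12A_1(\delta)+2A_2(\delta).
$$

*Proof.* Square (4.1). By (2.4), the terms $\frac14\mathbb EX_a^2$ add up to $\beta_T/4+\frac12$. By Lemma 3.1, the terms containing $\operatorname{sig}N$ are $O(\log n)$. The graph is symmetric in $u$ and $v$, so
$$
\mathbb EY_T^2-\frac{\beta_T}4=\frac12\,\mathbb E\big[S_1S_2\operatorname{sgn}(f_uf_v)\big]+\mathbb E\big[S_1S_3\operatorname{sgn}f_v\big]+O(\log n).
$$
Here the subscript of $S$ labels the bundle.

After averaging over the loads, the two expectations are integrals of bounded functions against $\nu_n\otimes\nu_n\otimes\rho_q$ and $\nu_n\otimes\rho_n\otimes\nu_q$, respectively. These functions converge almost everywhere to their counterparts in the limit model. The measures, suitably normalized, converge in total variation by Lemma 3.1, and $\lambda_q/\lambda_n\to2$.

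For bundles 1 and 2 only the variable $s=(P-Q)/2$ survives in the limit. Under $\rho$ it is standard Cauchy. Since $(\partial_P-\partial_Q)s=1$, integration by parts shows that the image of $(h(P)-h(Q))\rho$ under $s$ is $h(s)$ times the Cauchy density. The two expectations are therefore $\lambda_n^2(A_1+o(1))$ and $\lambda_n^2(2A_2+o(1))$. ∎

### 4.2. Weak coupling

**Proposition 4.2.** *As $\delta\to0$, the ratio $A_1(\delta)/\delta$ tends to a positive limit, while $A_2(\delta)/\delta\to0$.*

*Proof.* Write $(p,p')=(\delta P,\delta Q)$ and $R=\max(|p|,|p'|)$, so that $|c|,|t|\le R$. For a standard Cauchy variable $\gamma$, put
$$
\alpha(x):=\mathbb E\operatorname{sgn}(\gamma+x)=\frac2\pi\arctan x .
$$
We shall use the bounds $|h|\le1$ and $|\alpha(x)|\le\min(1,|x|)$, and the fact that $\mathbb E|r|^{\pm1/2}<\infty$.

*The term $A_1$.* Averaging (4.2) over $\gamma_u$ and $\gamma_v$ gives $A_1=\mathbb EF(\delta P,\delta Q)$, where
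$$
F(p,p')=\mathbb E_{s_1,s_2}\big[\,|h(s_1)h(s_2)|\ \alpha(c+tr)\,\alpha(c+t/r)\big].
$$
This function is bounded and continuous. For $|r|\ge1$ we have $|\alpha(c+t/r)|\le2R$ and $|\alpha(c+tr)|\le(2R|r|)^{1/2}$, and the case $|r|\le1$ is symmetric. Hence $|F|\le CR^{3/2}$, and Lemma 3.3 applies.

The sum $F(p,0)+F(0,p)$ is the average, with the weight $|h(s_1)h(s_2)|$, of
$$
\alpha\Big(\frac p2(1+r)\Big)\,\alpha\Big(\frac p2\big(1+\tfrac1r\big)\Big)+\alpha\Big(\frac p2(1-r)\Big)\,\alpha\Big(\frac p2\big(1-\tfrac1r\big)\Big).\tag{4.3}
$$
The expression (4.3) is even in $r$. For $r>0$ and $p\ne0$ its first product is positive. Each factor of that product is strictly larger in modulus than the corresponding factor of the second product. Thus (4.3) is positive, and so is the limit of $A_1/\delta$.

*The term $A_2$.* By (4.2), $A_2=\mathbb E[(h(P)-h(Q))H(\delta P,\delta Q)]$, where
$$
H(p,p')=\mathbb E_{s_1,s_2,\gamma_u,\gamma_v}\big[\,|h(s_1)|\operatorname{sgn}(D)\operatorname{sgn}(t+C_ur)\big].
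$$
This function is bounded, and it is continuous by dominated convergence.

Averaging over the sign of $s_2$ replaces the last factor by $\operatorname{sgn}(t)\mathbf 1_{|C_ur|<|t|}$. Averaging over $\gamma_v$ replaces $\operatorname{sgn}D$ by $\operatorname{sgn}(C_u)\,\alpha(c-t^2/C_u)$. The density of $C_u$ is at most $1/\pi$, so $\mathbb E|C_u|^{-1/2}$ and $\mathbb E|C_u|^{-3/4}$ are bounded uniformly in $c$. It follows that
$$
|H|\le|c|\;\mathbb P\big(|C_ur|<|t|\big)+\mathbb E\min\big(1,t^2/|C_u|\big)\le C|c|\,|t|^{1/2}+C|t|^{3/2}\le CR^{3/2}.
$$
The second limit in Lemma 3.3 gives $A_2/\delta\to0$. ∎

Fix $\delta$ so small that $\frac12A_1(\delta)+2A_2(\delta)>0$. Propositions 4.1 and 4.2 then yield the following result.

**Theorem 4.3.** *There are $\delta>0$ and $c_0>0$ such that the graph $T(n,\delta)$ satisfies*
$$
\mathbb EY_T^2\ge\frac{\beta_T}4+c_0\log^2n
$$
*for all sufficiently large $n$.*

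## 5. Constructing super-binomial graphs

It remains to place $T$ in a graph so that the tuned edge usually lies outside it. We keep $\delta$ as in Theorem 4.3.

**Corollary 5.1.** *Theorem 1.3(i) holds.*

*Proof.* Attach a single tail $e$ to the vertex $o$ of $T(n,\delta)$. The resulting graph has three branching vertices, and $\mathbb E_eY^2=\mathbb EY_T^2$. Choose rationally independent lengths with $\ell_e/L$ sufficiently close to one. By (2.3) and Theorem 4.3,
$$
\operatorname{Var}\sigma\ge\frac{\beta_T}4+\frac{c_0}2\log^2n .
$$
The claim follows because $\log\beta_T\sim2\log n$. ∎

For the second part, fix also an integer $n\geq2$ for which Theorem 4.3 applies, and write
$$
\mathbb EY_T^2=\Big(\frac14+2\eta\Big)\beta_T,\qquad\eta>0 .
$$
Take a path with vertices $x_0,x_1,\dots,x_{M+1}$. For $i=1,\dots,M$, join $x_i$ by an edge to the vertex $o$ of a separate copy of $T$. The resulting graph $\Gamma_M$ is planar and has no vertices of degree two. Its degrees are bounded independently of $M$, its blocks have at most three vertices, and $\beta=M\beta_T$.

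**Theorem 5.2.** *Uniformly in the rationally independent edge lengths, the graphs $\Gamma_M$ satisfy*
$$
\operatorname{Var}\sigma=\Big(\frac14+2\eta\Big)\beta+O(\sqrt\beta)\qquad\text{as }M\to\infty .
$$

*Proof.* Let any edge $e$ be tuned. The triangular block of each copy of $T$ not containing $e$ is rooted at $o$. The contributions of these copies depend on disjoint sets of phases, so they are independent copies of the centred variable $Y_T$.

Bridges contribute nothing. At most one copy contains $e$, and by (2.5) its contribution has modulus at most $(2n+q+3)/2$, which does not depend on $M$. Hence
$$
(\mathbb E_eY^2)^{1/2}=(M\,\mathbb EY_T^2)^{1/2}+O(1),
$$
uniformly in $e$. Square this relation and insert it in (2.3). ∎

**Corollary 5.3.** *Theorem 1.3(ii) holds.*

## 6. Concluding remarks

The excess variance has a simple origin. Typically $u$ and $v$ are almost decoupled. The biases in the numbers of zeros on bundles 1 and 2 then have size of order $\log n$ and nearly independent signs. With probability of order $\delta$, the flow passes within $O(n^{-2})$ of the resonance $\sin\kappa_e=0$ of an edge in bundle 3. That edge shifts both diagonal entries of $N$ in the same direction and tends to align the two biases. The gain, of order $\delta\log^2n$, has to exceed terms of order $\log n$. The argument therefore needs very large $n$ and gives a very small $\eta$, which is consistent with the absence of the effect from the computations in [2], where $\beta\le55$.

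We have not determined the supremum of $\operatorname{Var}\sigma/\beta$ over all graphs, nor shown that it is finite. By Lemma 2.2, the loads of a block are distributed as if they came from tails. Proposition 2.3 therefore reduces the question of finiteness to graphs consisting of one 2-connected block with tails attached. That case, for blocks with unboundedly many vertices, remains open, as does the general linear lower bound.
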